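\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title[Perturbation theory of logarithmic centers]{Perturbation theory of logarithmic centers in arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the deformations of the polynomial foliation
$$f_1\cdots f_r\sum\lambda_i\,df_i/f_i=0$$
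which preserve one of its centers. The curves $f_i=0$ are smooth, cross normally and satisfy a non-degeneracy condition, but they are not assumed to be generic. For generic exponents $\lambda_i$ we show that every nearby center of the same degree is logarithmic or algebraically reversible. This proves the alternative proposed by \.Zo\l\k{a}dek near these systems, in every degree, including at points where several components of the center set meet. We also find all perturbations whose first Melnikov function vanishes. The main tool is a Melnikov function twisted by a power of the integrating factor.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $f_1,\dots,f_r$, $r\ge2$, be polynomials in $x,y$ of positive degrees $d_i$. Put $f=f_1\cdots f_r$ and $n=d_1+\dots+d_r-1$. This paper is about the deformations of the degree $n$ foliation
\begin{equation}\label{log}
\omega_\lambda=f\,\eta_\lambda=0,\qquad \eta_\lambda=\sum_{i=1}^r\lambda_i\frac{df_i}{f_i}.
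\end{equation}
It has the Darboux first integral $f_1^{\lambda_1}\cdots f_r^{\lambda_r}$, whose Morse critical points are centers. When the $f_i$ are linear, (\ref{log}) is a Lotka--Volterra system.

To count the limit cycles born near a center, one first has to know which neighbouring systems still have a center. They form the zero set of the Bautin ideal. For the quadratic Lotka--Volterra double center, Fran\c coise and Gavrilov \cite{FG} found that this set has two branches, one of Darboux type and one reversible, and their bound on the number of limit cycles rests on this description. Like the recent cyclicity results \cite{MV,MZ}, it goes back to Dulac's list of quadratic centers \cite{D}. No such list is known for $n\ge3$. \.Zo\l\k{a}dek \cite{Z} conjectured that every cubic center is Darboux integrable or reversible with respect to a rational map, and the question makes sense in every degree.

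Our main result is a local answer: \emph{for generic exponents, every center of degree $n$ close to a center of (\ref{log}) is logarithmic or algebraically reversible.} The precise statement is Theorem \ref{main}. We assume the following.
\begin{itemize}
\item[(A)] The projective closures $D_1,\dots,D_r$ of the curves $f_i=0$ are smooth. Together with the line at infinity $D_0$ they form a normal crossing divisor $D$.
\item[(B)] The $f_i$ have no common critical point, and for generic $\lambda$ the zeros of $\eta_\lambda$ in $U=\PP^2\setminus D$ are non-degenerate.
\end{itemize}

The closest earlier results identify one component of the center set at a time. Ilyashenko \cite{I} showed that the Hamiltonian systems form a component. Movasati \cite{M} proved the same for logarithmic systems, and Zare \cite{Za} for certain pull-backs; see also Lins Neto \cite{L}. These proofs use the monodromy of one well chosen Hamiltonian. They describe a general point of the component, and not the points where other components cross it. Conditions (A) and (B) allow such points. For instance, the $f_i$ may be polynomials in two other polynomials, and then (\ref{log}) may be reversible, even in several ways. We show that the components which arrive there are of the expected kinds, without knowing them in advance.

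The proof has four parts. In section \ref{first} we find all forms with vanishing first Melnikov function (Theorem \ref{tangential}). This is the tangential center problem, solved for hyperelliptic Hamiltonians in \cite{CM}. We replace the computation of monodromy by the observation that these forms are stable under the shifts of the exponents, and we then use the Mellin transform of Loeser and Sabbah \cite{LS}. In section \ref{higher} we pass to all orders, in the spirit of Fran\c coise's algorithm \cite{F} and of the deformation theory of transverse structures \cite{GHS}. Either an algebraic integrating factor exists, or the transverse structure descends to a quotient of the plane.

This descent is only formal, and the degrees grow with the order. Section \ref{twisted} extracts from it a statement of bounded degree: many integrals $\oint\mu^\tau A\,dx\wedge dy/\omega$ vanish, where $\mu$ is the integrating factor of the \emph{deformed} center and $\tau$ is arbitrary. In section \ref{reversible} we show that this forces algebraic reversibility. The last step, from vanishing moments to a subfield of rational functions, is modelled on \cite{C,GP}.

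\section{The Bautin ideal and the center set}

Let $P_m$ be the space of complex polynomials in $x,y$ of degree at most $m$. To a one-form $\omega$ with coefficients in $P_n$ we associate the vector field $X$ defined by $\omega=\iota_X(dx\wedge dy)$. A \emph{center} is a pair $(\omega,c)$, where $c$ is a non-degenerate zero of $\omega$ near which $\mu\omega=dH$, with $H$ holomorphic and $\mu$ a holomorphic unit. This includes the real non-degenerate centers. Centers are characterized by the vanishing of the focal values \cite{MM}, so they form an algebraic variety $\mathcal C_n$.

\begin{definition}
A center $(\omega,c)$ is \emph{algebraically reversible} if there are a local holomorphic involution $\sigma$ and a dominant rational map $\phi:\C^2\dashrightarrow\C^2$ such that
\begin{itemize}
\item $\sigma$ is a reflection in a smooth curve through $c$, and $H\circ\sigma=H$;
\item $\phi\circ\sigma=\phi$, and $\omega=0$ is the pull-back by $\phi$ of a polynomial foliation.
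\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Assume (A) and (B). There is a non-empty Zariski open set $\Lambda\subset\C^r$ with the following property. Let $\lambda\in\Lambda$ and let $c$ be a zero of $\eta_\lambda$ in $U$. Then every center $(\omega,c')\in\mathcal C_n$ sufficiently close to $(\omega_\lambda,c)$ satisfies at least one of the following:
\begin{itemize}
\item[(i)] $\omega=g_1\cdots g_r\sum\beta_i\,dg_i/g_i$, with $\deg g_i=d_i$ and $\beta_i\in\C$;
\item[(ii)] $(\omega,c')$ is algebraically reversible.
\end{itemize}
If $f_1,\dots,f_r$ generate the field $\C(x,y)$, then (i) holds.
\end{theorem}

In particular, an irreducible component of $\mathcal C_n$ through $(\omega_\lambda,c)$ is the logarithmic one, or else its general member is algebraically reversible. The last assertion applies, for example, whenever (A) holds and two of the curves are lines.

Until section \ref{components} we fix $\lambda$ very general, in the following sense. Let $k$ be the algebraic closure of the field generated by the coefficients of the $f_i$. We assume
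\begin{itemize}
\item[(C)] $\lambda_1=1$, and $\lambda_2,\dots,\lambda_r$ are algebraically independent over $k$.
\end{itemize}
We write $\eta=\eta_\lambda=dF$ and $\lambda_0=-\sum d_i\lambda_i$. The ratios $\lambda_i/\lambda_j$, $0\le i<j\le r$, are irrational. The word \emph{zero} will mean a zero of $\eta$ in $U$. The singular points of the foliation on $\PP^2$ are the zeros and the nodes of $D$.

By (A), the map
$$a=(f_1,\dots,f_r):U\to(\C^*)^r$$
is finite. The $D_i$ are the only invariant algebraic curves. Indeed, on any other one the forms $df_i/f_i$ would have no residues by (C), so that $a$ would be constant on it. In particular there is no non-constant rational first integral.

\begin{lemma}\label{fold}
No zero is defined over $k$. At a zero $p$ the map $a$ is either locally injective, or it has local degree two onto its image and is invariant under a reflection $\sigma_p$. In the second case $F$ descends to a submersion on the quotient by $\sigma_p$.
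\end{lemma}
\begin{proof}
If $p$ were defined over $k$, then (C) would give $df_i(p)=0$ for all $i$, contrary to (B). Outside a finite set defined over $k$, the map from $U$ to the normalization of $a(U)$ has the local form $(\xi,w)\mapsto(\xi,w^j)$, and that normalization maps locally injectively to $a(U)$. So near $p$ the Morse function $F$ is a function of $\xi$ and $w^j$. Hence $j\le2$, and if $j=2$ its derivative with respect to $w^2$ is not zero.
\end{proof}

In the second case we call $p$ a \emph{fold}. Let $\cP$ be a non-empty set of folds. Each $p\in\cP$ exchanges two sheets of the cover $U\to a(U)$. These pairs of sheets and their images under monodromy generate an invariant equivalence relation on the generic fiber. It defines an intermediate field $K'$, which contains the $f_i$ and is fixed by every $\sigma_p$, $p\in\cP$.

For $N=d_1\cdots d_r$, the map $(1:f_1^{N/d_1}:\dots:f_r^{N/d_r})$ is a finite morphism on $\PP^2$. Normalizing its image in $K'$ we get a finite morphism
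$$\Phi:\PP^2\to S'.$$
At each zero, $\Phi$ is a local isomorphism or the quotient by $\sigma_p$. At the points of $\cP$ it is the quotient. Let $\pi$ be the averaging over the fibers of $\Phi$. It is a projector acting on functions and forms on $\Phi$-saturated open sets. It fixes $f_i$ and $\eta$. It preserves first integrals, as well as bounds on the poles of functions along the $D_i$.

\section{The first Melnikov function}\label{first}

Let $\delta(h)$ be the cycle vanishing at a zero $c$. The first Melnikov function of $\omega_\lambda+\eps\omega_1$ is, up to sign, the integral of $\gamma=\omega_1/f$ along $\delta(h)$. Below, $\cO(U)$ and $\Omega^j(U)$ denote algebraic functions and forms.

\begin{theorem}\label{tangential}
Assume (A), (B), (C), and let $\gamma\in\Omega^1(U)$. Then $\oint_{\delta(h)}\gamma\equiv0$ if and only if
$$\gamma=dR+g\,\eta+\sum\beta_i\frac{df_i}{f_i}+\gamma',\qquad R,g\in\cO(U),\quad\beta_i\in\C,$$
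where $\gamma'=0$ if $c$ is not a fold, and $\gamma'\in\Omega^1(U)$ is $\sigma_c$-invariant if $c$ is a fold.
\end{theorem}

The proof is given at the end of the section.

\subsection{The Laplace transform of the Melnikov function}

Near a zero $p$ choose coordinates such that $\eta=du$, $u=zw$. For $\Omega=\sum c_{ij}z^iw^j\,dz\wedge dw$ put
\begin{equation}\label{gauss}
G_p(\Omega)=\sum_j c_{jj}\,j!\,(-t)^{-j}.
\end{equation}
Up to a factor, this is the only continuous $\C[[1/t]]$-linear functional on formal two-forms at $p$ which kills the image of $t^{-1}d+\eta$. We rescale it so that $G_p(dx\wedge dy)=1$. It is a linear form on the $\C(t)$-vector space
$$M=\Omega^2(U)\otimes\C(t)\big/(d+t\eta)\bigl(\Omega^1(U)\otimes\C(t)\bigr).$$

\begin{proposition}\label{kernel}
Let $\cP$ be a non-empty set of zeros, and put $\cK=\bigcap_{p\in\cP}\ker G_p\subset M$.
\begin{itemize}
\item[(a)] If some point of $\cP$ is not a fold, then $\cK=0$.
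\item[(b)] If all points of $\cP$ are folds, then $\cK\subset\pi M$. If moreover $\cK\ne0$, then $\Phi$ is a local isomorphism at some zero.
\end{itemize}
\end{proposition}

\begin{proof}
Put $s_i=t\lambda_i$. By (C) these are independent variables over $k$. Let $\eta_s=\sum s_i\,df_i/f_i$ and
$$\cM=\Omega^2(U_k)[s]\big/(d+\eta_s)\Omega^1(U_k)[s],\qquad M=\cM\otimes_{k[s]}\C(t).$$
For $\nu\in\Z^r$, the operator $\Theta_\nu\Omega(s)=f_1^{\nu_1}\cdots f_r^{\nu_r}\,\Omega(s+\nu)$ acts on $\cM$. The $\Theta_\nu$ and the $s_i$ generate the ring of differential operators on the torus. As a module over this ring, $\cM$ is the direct image $a_+\cO_U$.

\emph{Step 1: $\ker G_p$ is spanned by a submodule of $\cM$.} Let $k_1$ be the algebraic closure of $k(\lambda)$. On $\cM$, the functional $G_p$ has values in $k_1((1/t))$. The substitution $s\mapsto s+\nu$ reads
$$t\mapsto t+\nu_1,\qquad\lambda_i\mapsto\frac{t\lambda_i+\nu_i}{t+\nu_1}=\lambda_i+O(1/t).$$
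By Taylor's formula it extends to an automorphism $\rho_\nu$ of $k_1((1/t))$.

Consider the maps $\Omega\mapsto G_p(\Theta_\nu\Omega)$ and $\Omega\mapsto\rho_\nu G_p(\Omega)$ on $\Omega^2(U_k)$, and extend them linearly over $k_1[[1/t]]$. In both, the coefficient of each power of $1/t$ depends on a finite jet of $\Omega$ at $p$. Both kill the image of $t^{-1}(d+\eta_{s+\nu})$. Since $t^{-1}\eta_{s+\nu}=\eta+O(1/t)$ and $p$ is non-degenerate, the cokernel of this operator on formal forms at $p$ is free of rank one. Therefore
\begin{equation}\label{shift}
G_p\circ\Theta_\nu=e_\nu\cdot\rho_\nu\circ G_p,\qquad e_\nu\ne0 .
\end{equation}
In particular $\cM^0=\ker(G_p|\cM)$ is a submodule.

Let $L$ be the algebraic closure of $k(s)$ in $k_1((1/t))$. It contains $k_1(t)$ and is stable under $\rho_\nu$. By (\ref{shift}), the kernel of $G_p$ in the finite-dimensional space $\cM\otimes L$ is stable under $\Theta_\nu\otimes\rho_\nu$. Its field of definition is thus a finite extension of $k(s)$ stable under all $\rho_\nu$. The branch locus of this extension is a hypersurface of affine space invariant under $\Z^r$, so it is empty, and the extension is trivial. Finally, expanding the coefficients of a form in a basis of $\C$ over $k_1$ shows that $\ker G_p\subset M$ is defined over $k_1(t)$. Hence it is spanned by $\cM^0$.

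\emph{Step 2: the submodule.} Extend scalars from $k$ to $\C$. Since $a$ is finite and $U$ is smooth, $a_+\cO_U$ is the minimal extension of the local system $E$ of functions on the generic fibers of $U\to a(U)$; see \cite[\S8.2]{HTT}. Its submodules correspond to the monodromy invariant subspaces of $E$, and the same holds for germs. Let $E^0$ correspond to $\cM^0$.

The analytic stalk of $a_+\cO_U$ at $a(p)$ has a direct summand $\cM_p$ formed by the germs of forms at $p$. Laurent polynomials approximate analytic functions at $a(p)$ to any order, so by continuity $G_p$ kills the projection to $\cM_p$ of the stalk of $\cM^0$. This projection is a submodule which does not contain the class of $dx\wedge dy$, nor its $\sigma_p$-anti-invariant part if $p$ is a fold.

If $p$ is not a fold, $\cM_p$ is simple, and the projection is zero. So all elements of $E^0$ vanish on one sheet, and $E^0=0$ by transitivity of the monodromy. This proves (a).

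If $p$ is a fold, $\cM_p$ is the sum of two non-isomorphic simple modules, formed by the $\sigma_p$-invariant and anti-invariant forms. The projection lies in the first. So all elements of $E^0$ take equal values on the two sheets exchanged by $\sigma_p$. Applying this to all $p\in\cP$ gives $\cK\subset\pi M$.

\emph{Step 3.} The dimension of $M$ is the Euler characteristic $\chi(U)$ \cite{LS}, and so is the number of zeros \cite{H}. The leading term of $G_p$ is evaluation at $p$. Hence the functionals $G_p$, taken over all zeros, form a basis of the dual of $M\otimes\C((1/t))$. If $\Phi$ is the quotient by $\sigma_p$ at $p$, then $G_p$ kills $\pi M$, because $G_p\circ\sigma_p^*=-G_p$. If this happens at all zeros, then $\pi M=0$.
\end{proof}

\subsection{The cohomology of first integrals}

Let $\Sigma\subset\PP^2$ be a finite set containing the singular points. When $\Phi$ is defined we take $\Sigma$ saturated. Put $S^*=\PP^2\setminus\Sigma$ and $U^*=U\setminus\Sigma$. All sheaves are analytic. We use
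\begin{itemize}
\item $\cT$, the holomorphic first integrals on $U^*$;
\item $\cT_m$, the first integrals on $S^*$ with poles of order at most $m$ along $D$;
\item $\cN$, the first integrals on $S^*$ with at most simple poles along $D_1,\dots,D_r$ and no other poles.
\end{itemize}
The derivation $\partial=d/dF$ acts on these sheaves and commutes with $\pi$.

Each of $\cT_m$ and $\cN$ is the kernel of a differential operator $\nabla:\mathcal L\to\mathcal L'$ along the leaves, between line bundles of non-negative degree on $\PP^2$, which is surjective on $S^*$. For any such kernel $\cE$, Hartogs' theorem and the vanishing of the higher cohomology of $\mathcal L$ give an exact sequence
\begin{equation}\label{exact}
H^0(\PP^2,\mathcal L)\xrightarrow{\nabla}H^0(\PP^2,\mathcal L')\to H^1(S^*,\cE)\to\bigoplus_{p\in\Sigma}\ker\bigl(\nabla|H^2_p\bigr).
\end{equation}
Here $H^2_p$ is the space of Laurent series $\sum_{i,j\ge1}c_{ij}z^{-i}w^{-j}$ in local coordinates at $p$. We call the components of the last map the \emph{polar parts}.

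At a regular point of the foliation, $\nabla$ is conjugate to $\partial/\partial z$ and there is no polar part. For the same reason, the sheaf of first integrals of a regular foliation has no $H^1$ on a punctured flow box. At a node $D_i\cap D_j$, the operator is conjugate to
\begin{equation}\label{node}
\lambda_jz\partial_z-\lambda_iw\partial_w+\text{const},
\end{equation}
whose eigenvalues on monomials are distinct. So the kernel has dimension at most one. It is zero for $\cT_m$, since no non-constant monomial is a first integral.

Now let $p$ be a zero and $B^*$ a small punctured bidisc around it. Given $\xi\in H^1(B^*,\cT)$, trivialize it near a point of each separatrix and compare the two trivializations along the leaves $zw=u$. The result is a function $T_\xi(u)$, defined modulo functions holomorphic at $0$, which we call the \emph{transport}. Using the cover $\{z\ne0\}$, $\{w\ne0\}$, one writes $\xi$ as the class of a holomorphic leafwise form plus a cocycle $\psi(u)$ in negative powers of $u$. The latter is its polar part. Since $z^iw^jdz/z$ contributes a logarithm only for $i=j$, we get, with a suitable sign convention,
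$$T_\xi=\varphi(u)\log u+\psi(u),\qquad\varphi\text{ holomorphic}.$$
The class vanishes near $p$ if and only if $T_\xi$ is holomorphic. We call $\xi$ \emph{moderate} at $p$ if $\psi$ is meromorphic.

A form $\gamma\in\Omega^1(U)$, restricted to the leaves, has a class $[\gamma]\in H^1(U^*,\cT)$. So does the Gelfand--Leray form $\Omega/\eta$ of a two-form $\Omega$, and $\partial[\gamma]=[d\gamma/\eta]$. Hence the map
$$\theta\Bigl(\sum t^j\Omega_j\Bigr)=\sum(-\partial)^j[\Omega_j/\eta]$$
kills the image of $d+t\eta$. We have $T_{\partial\xi}=T_\xi'$, and the $j$-th derivative of $u^j\log u$ is $j!\log u$ modulo holomorphic functions. Comparing with (\ref{gauss}), we see that
\begin{equation}\label{compare}
\theta(\Omega)\text{ vanishes near }p\iff G_p(\Omega)=0 .
\end{equation}
The classes $[\sum\beta_i\,df_i/f_i]$ will be called \emph{logarithmic}.

\begin{lemma}\label{torsion}
(a) The restriction maps from $H^1(S^*,\cT_m)$ and $H^1(S^*,\cN)$ to $H^1(U^*,\cT)$ are injective.

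(b) A class in $H^1(U^*,\cT)$ killed by a non-zero polynomial in $\partial$ is logarithmic. It is therefore killed by $\partial$ and fixed by $\pi$.
\end{lemma}
\begin{proof}
(a) Suppose a cocycle is the coboundary of a cochain on $U^*$. Near $D_i$ this cochain consists of Laurent series in the local first integral $h=\exp(F/\lambda_i)$. Their negative terms of forbidden order agree on overlaps. A turn around $D_j$ multiplies $h$ by $\exp(2\pi\sqrt{-1}\,\lambda_j/\lambda_i)$, which is not a root of unity. So these terms vanish.

(b) For $b\in\C$, the operator $\partial-b$ is surjective on $\cT$, and its kernel is the local system $\C e^{bF}$. By (A), $\pi_1(U^*)=\pi_1(U)=\Z^r$ \cite{De}. For $b\ne0$ the local system is non-trivial, so it has no $H^1$, and $\partial-b$ is injective on $H^1(U^*,\cT)$. The kernel of $\partial$ is the image of $H^1(U,\C)$, which consists of the logarithmic classes.

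It remains to show that $\partial\xi=[\beta]$, with $\beta=\sum\beta_i\,df_i/f_i$, implies $[\beta]=0$. The connecting homomorphism gives $\eta\wedge\beta=0$ in $H^2(U^*,\C)$. The double residues of $\eta\wedge\beta$ at the nodes are $\lambda_i\beta_j-\lambda_j\beta_i$. So $\beta$ is proportional to $\eta$, and $[\beta]=0$.
\end{proof}

\begin{proposition}\label{classes}
Let $\xi\in H^1(S^*,\cT_m)$ be moderate at all zeros, and suppose it vanishes near the points of $\cP$. If some point of $\cP$ is not a fold, then $\xi$ is logarithmic. Otherwise $\pi\xi=\xi$. The same holds for $\xi\in H^1(S^*,\cN)$.
\end{proposition}
\begin{proof}
For $j\ge1$, the polar part of $\partial^j[\Omega/\eta]$ at a zero $p$ has order $j$ if $\Omega(p)\ne0$, and lower order otherwise. Increasing $m$ and subtracting finitely many such classes, we remove all the polar parts of $\xi$. By (\ref{exact}) it follows that $\xi=\theta(\Omega)$ on $U^*$, for some $\Omega\in\Omega^2(U)[t]$. By (\ref{compare}), $\Omega\in\cK$.

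By Proposition \ref{kernel}, $\Omega$ in the first case, and $\Omega-\pi\Omega$ in the second, is zero in $M$. So $\xi$, respectively $\xi-\pi\xi$, is killed on $U^*$ by a non-zero polynomial in $\partial$. Apply Lemma \ref{torsion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tangential}]
The condition is sufficient, since $\sigma_c$ reverses the orientation of $\delta(h)$. Conversely, if the integral vanishes, then $[\gamma]\in H^1(S^*,\cT_m)$, for $m$ large, vanishes near $c$. Apply Proposition \ref{classes} with $\cP=\{c\}$. We find that $\gamma-\beta$ with $\beta$ logarithmic, or $\gamma-\pi\gamma$, has zero class. By (\ref{exact}) this form is equal to $dR$ on the leaves, with $R\in\cO(U)$. The difference is $g\eta$, where $g$ is regular on $U^*$ and hence on $U$.
\end{proof}

\section{The Melnikov functions of higher order}\label{higher}

Let $Z$ be an irreducible component of $\mathcal C_n$ through $(\omega_\lambda,c)$. Choose a Zariski dense formal arc $\omega(\eps)$ in $Z$ through this point. To obtain one, take algebraically independent power series as local coordinates on a resolution of $Z$. By a \emph{gauge} on an open set we mean a change of variables $\Psi$ together with a unit $\kappa$, both formal in $\eps$ with holomorphic coefficients, such that $\Psi$ is the identity modulo $\eps$.

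Near a zero $p$, every holomorphic one-form is $dR+g\,du+v(u)\,dz/z$ with $R(0)=v(0)=0$. Removing the first two terms order by order, we get a gauge in which
\begin{equation}\label{normal}
\omega(\eps)=\kappa\,\Psi^*\Bigl(du-v_p(u,\eps)\frac{dz}z\Bigr),\qquad v_p(0,\eps)=v_p(u,0)=0 .
\end{equation}
The point $p$ remains a center if and only if $v_p=0$. From now on
$$\cP=\{p:v_p=0\}\ni c,$$
and $\cK$, $\Phi$, $\pi$ refer to this set.

For $\tau\in\C$ and any $\omega$, define
$$\nabla_\tau=X-\tau\dv X:\ P_m\to P_{m+n-1}.$$
If $\mu\omega=dH$, then $X(\mu^\tau R)=\mu^\tau\nabla_\tau R$. The solutions of $\nabla_1V=0$ are the inverse integrating factors. For $\omega_\lambda$ we write $\nabla^0_\tau$. Its kernel on $\cO(n+1)$, for $\tau=1$, is $f\cN$.

\subsection{The Darboux case}

\begin{proposition}\label{darboux}
If $\cK=0$, then every form in $Z$ has a non-zero inverse integrating factor in $P_{n+1}$.
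\end{proposition}
\begin{proof}
The condition is Zariski closed, so it is enough to solve $\nabla_1V=0$ along the arc. Suppose $V\in P_{n+1}[\eps]$, $V(0)=f$, and $\nabla_1V=\eps^lA+\cdots$. Put $\Omega=f^{-2}A\,dx\wedge dy$. The class of $A$ in $H^1(S^*,\cN)$ restricts to $\pm[\Omega/\eta]$ on $U^*$. Since
$$d(\omega/V)=-V^{-2}\,\nabla_1V\,dx\wedge dy,$$
we have $\Omega=d\gamma$, where $-\gamma\in\Omega^1(U)$ is the coefficient of $\eps^l$ in $\omega/V$.

Near $p\in\cP$, (\ref{normal}) shows that every solution modulo $\eps^l$ extends to a solution. So $A$ is locally in the image of $\nabla_1^0$, and $G_p(\Omega)=0$. Hence $\Omega=0$ in $M$. But $\Omega=-t\,\eta\wedge\gamma$ in $M$, so $[\gamma]=\theta(\eta\wedge\gamma)$ is killed by a non-zero polynomial in $\partial$. By Lemma \ref{torsion}(b), $[\Omega/\eta]=\partial[\gamma]=0$. By Lemma \ref{torsion}(a) and (\ref{exact}), $A\in\nabla_1^0P_{n+1}$. So $V$ can be corrected at order $l$.
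\end{proof}

\subsection{Descent of the transverse structure}

On a flow box in $S^*$ there is a gauge which preserves $D_0$ and transforms $\omega(\eps)$ into $\omega_\lambda$. Two such gauges differ by a formal symmetry of the foliation. A vector field tangent to $D_0$ which preserves the foliation acts on first integrals as $\varphi\partial$, with $\varphi\in\cN$. We thus obtain a cocycle
$$g=(g_{ij})\quad\text{with values in}\quad\exp\bigl(\eps\,\cN[[\eps]]\,\partial\bigr).$$

Assume $\cK\ne0$, so that all points of $\cP$ are folds. We take the cover to be the preimage of a fine cover of $\Phi(S^*)$. Then
$$\Phi_*\cN=\cN'\oplus\cN'',\qquad\cN'=\operatorname{im}\pi,\quad\cN''=\ker\pi .$$
Here $\cN'\partial$ is a Lie subalgebra, and its adjoint action preserves $\cN''\partial$.

\begin{proposition}\label{descent}
The cocycle $g$ is cohomologous to one with values in $\exp(\eps\,\cN'[[\eps]]\,\partial)$.
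\end{proposition}
\begin{proof}
The transport at a zero is defined for such cocycles as before. It is now a group element $T_g$, which changes by holomorphic factors when the trivializations change. Call it moderate if the coefficients of $\log T_g$ lie in $\C\{u\}[u^{-1},\log u]$. For the normal form (\ref{normal}), the transport $u\mapsto\tilde u$ from $z=b$ to $w=b$ satisfies
$$\tilde u=\exp\bigl(\log(\tilde u/b^2)\,v_p\,\partial_u\bigr)(u).$$
Solving by iteration, we see that $T_g$ is moderate at every zero, and holomorphic at the points of $\cP$.

Suppose that $\log g_{ij}$ lies in $\cN'\partial$ modulo $\eps^l$. Modulo $\eps^{l+1}$ write
$$g_{ij}=g'_{ij}\exp(\eps^l\xi_{ij}\partial),\qquad\log g'_{ij}\in\cN'[\eps]\,\partial,\quad\xi_{ij}\in\cN''.$$
The last factor is central, so $g'$ and $\xi$ are cocycles. At each zero,
\begin{equation}\label{transport}
T_g=T_{g'}\exp(\eps^lT_\xi\partial)\mod\eps^{l+1}.
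\end{equation}
It suffices to show that the class of $\xi$ vanishes, for then $g$ can be corrected at order $l$.

Let $p$ be a zero at which $\Phi$ is the quotient by $\sigma_p$. By Lemma \ref{fold} the quotient foliation is regular at $\Phi(p)$. So $g'$ is trivial on a punctured neighbourhood, and $T_{g'}$ is holomorphic. By (\ref{transport}), $\xi$ is moderate at $p$, and it vanishes near $p$ if $p\in\cP$.

Let now $\Phi$ be a local isomorphism at the zero $p$. Then $\Phi(p)$ is a critical point of the descended function $F$. So all points of its fiber are zeros at which $\Phi$ is a local isomorphism. Identify their neighbourhoods by means of $\Phi$. They have the same $T_{g'}$, so by (\ref{transport}) the differences of their functions $T_\xi$ are moderate. The sum of these functions is zero, since $\pi\xi=0$. Hence each of them is moderate.

Proposition \ref{classes} now gives $\xi=\pi\xi=0$ in cohomology.
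\end{proof}

\section{The twisted Melnikov functions}\label{twisted}

For a center $(\omega,c')$ and $\tau\in\C$, let
$$\cW_m(\tau)=\Bigl\{A\in P_{m+n-1}:\ \oint_{\delta(h)}\mu^\tau A\,\frac{dx\wedge dy}{\omega}\equiv0\Bigr\}.$$
Equivalently, $A=\nabla_\tau R$ for some formal series $R$ at $c'$. The operator $\nabla_\tau$ is conjugate to $X$, which is orbitally linearizable. So it has constant rank on jets of any given order, as $(\omega,c',\tau)$ runs over $\mathcal C_n\times\C$. It follows that $\dim\cW_m(\tau)$ is upper semicontinuous in the Zariski topology. The space $\cW_m(\tau)$ always contains $\nabla_\tau P_m$.

\begin{proposition}\label{many}
Suppose $\cK\ne0$. For every $N$ there is an $m$ such that
$$\dim\cW_m(\tau)\ge\dim P_m+N\qquad\text{on }Z\times\C.$$
\end{proposition}

We first bound the polar parts. Consider $\nabla_\tau:\cO(m)[[\eps]]\to\cO(m+n-1)[[\eps]]$ along the arc. It is surjective on $S^*$. Let $\cE^\eps$ be its kernel, and $\cE$ the kernel of $\nabla_\tau^0$ on $\cO(m)$. The sequence (\ref{exact}) holds for $\cE^\eps$, with coefficients in $\C[[\eps]]$.

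\begin{lemma}\label{rank}
There is a constant $C$, independent of $m$ and of $\tau\notin\mathbb Q$, such that the kernels of $\nabla_\tau$ on $H^2_p[[\eps]]$, $p\in\Sigma\setminus\cP$, have total rank at most $C$.
\end{lemma}
\begin{proof}
The rank is at most the dimension of the kernel of the leading coefficient in $\eps$. This is $0$ at a regular point, and at most $1$ at a node by (\ref{node}).

At a zero $p\notin\cP$ we use (\ref{normal}), with $v=v_p\neq0$. The operator becomes
$$z\partial_z-w\partial_w+(v/u)\,w\partial_w-\tau\,\partial_uv .$$
It preserves the weight $i-j$ of the monomials $z^iw^j$, and it is injective in non-zero weights. In weight zero it acts on Laurent series $\varphi(u)$, modulo holomorphic ones, by $\varphi\mapsto v\varphi'-\tau v'\varphi$.

Let $v_0$ be the first non-zero coefficient of $v$ in $\eps$, and let $j\ge1$ be its order at $u=0$. Suppose that $v_0\varphi'-\tau v_0'\varphi$ is holomorphic and divisible by $u^{j-1}$. Then $\varphi$ solves a regular singular equation with the non-integer exponent $j\tau$, whose only single-valued solution is holomorphic. So the kernel has dimension at most $j-1$.
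\end{proof}

\begin{proof}[Proof of Proposition \ref{many}]
The sections of $\cE$ have the form $f^\tau\psi$, where $\psi$ is a first integral, multivalued around $D$. A symmetry $\varphi\partial$ acts on them by
$$\psi\mapsto\varphi\,\partial\psi-\tau\,\psi\,\partial\varphi .$$
A gauge with $\omega(\eps)=\kappa\Psi^*\omega_\lambda$ identifies $\cE[[\eps]]$ with $\cE^\eps$ by $R\mapsto\kappa^\tau\Psi^*R$. So $\cE^\eps$ is obtained from $\cE[[\eps]]$ by twisting with the cocycle $g$. The action of $\cN'\partial$ commutes with $\pi$. By Proposition \ref{descent}, $\pi$ therefore extends to a projector on $\Phi_*\cE^\eps$, and on $H^1(S^*,\cE^\eps)$.

A class in the image of $\pi$ vanishes near every $p\in\cP$. Indeed, it comes from a punctured flow box of the regular quotient foliation, where the cocycle is trivial and $H^1$ is zero.

By Proposition \ref{kernel}(b) there is a zero $q$ at which $\Phi$ is a local isomorphism. The image $\Phi(\C^2)$ is affine, so polynomial two-forms fixed by $\pi$ realize every jet at $q$. Choose $N+C$ such forms $A_j\,dx\wedge dy$, whose leading terms at $q$ are $u^j\,dz\wedge dw$. Take $m$ so large that all $A_j\in P_{m+n-1}$. The integrals of $f^{-\tau}A_j\,dx\wedge dy/\omega_\lambda$ along the cycles vanishing at $q$ have distinct orders. So the $A_j$ are linearly independent modulo $\nabla^0_\tau P_m$.

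Fix an irrational $\tau$ for which $\nabla_\tau^0$ is injective on $P_m$. Since the divergence of $\omega_\lambda$ is not zero, injectivity fails for finitely many $\tau$ only. Let $e_j\in H^1(S^*,\cE^\eps)$ be the class of $A_j$. Modulo $\eps$ we have $\pi e_j=e_j$.

Consider the vectors $b\in\C[[\eps]]^{N+C}$ such that $\sum b_j\,\pi e_j$ has no polar parts. There is no condition at the points of $\cP$. By Lemma \ref{rank}, these vectors form a saturated submodule of rank at least $N$. For each such $b$, (\ref{exact}) shows that $\sum b_j\,\pi e_j$ is the class of some
$$A_b\in P_{m+n-1}[[\eps]],\qquad A_b(0)\equiv\sum b_j(0)A_j\mod\nabla_\tau^0P_m .$$
This class vanishes near $c$, so $A_b$ is locally in the image of $\nabla_\tau$. Thus $A_b\in\cW_m(\tau)$ at the generic point of the arc.

Let $b$ run over a basis of the submodule. The $A_b$ and the $\nabla_\tau$-images of a basis of $P_m$ are independent at $\eps=0$, and hence over $\C((\eps))$. This proves the inequality at the generic point of $Z$ for infinitely many $\tau$. Semicontinuity gives it on $Z\times\C$.
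\end{proof}

\section{A criterion for reversibility}\label{reversible}

The next result concerns a single center and involves no small parameter. A linear form at a center is called \emph{non-isotropic} if it vanishes on neither separatrix direction.

\begin{proposition}\label{criterion}
Let $(\omega,c')\in\mathcal C_n$, and put $g=\dv X$. Assume that
\begin{itemize}
\item[(1)] $\deg g=n-1$, and no irreducible component of $g=0$ is invariant;
\item[(2)] $dg(c')$ is non-isotropic;
\item[(3)] $\min_\tau\dim\cW_m(\tau)-\dim P_m$ is unbounded as $m\to\infty$.
\end{itemize}
Then the center is algebraically reversible.
\end{proposition}
\begin{proof}
Put $\ell=\log\mu$, with $\ell(c')=0$. Since $X\ell=-g$, the form $d\ell(c')$ is non-isotropic too. By the Morse lemma with a parameter, there are local coordinates $(\ell,w)$ in which $H=w^2+\chi(\ell)$, where $\chi$ has a double zero at $0$. In these coordinates $g$ is a unit times $w$. Let $\sigma(\ell,w)=(\ell,-w)$.

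The rational vector field $Y=-X/g$ is the derivation with respect to $\ell$ at constant $H$. It commutes with $\sigma$, and $\nabla_\tau=-g\,(Y+\tau)$. Let $\mathcal A=\C[x,y,1/g]$, and let $\mathcal A^\sigma$ be its subring of $\sigma$-invariant elements. Both are stable under $Y$.

\emph{Step 1.} Regard $\tau$ as a variable. The conditions defining $\cW_m(\tau)$ are linear, with coefficients polynomial in $\tau$, so they define a space over $\C(\tau)$. Let $\cW$ be the union of these spaces over all $m$. By (1), $\nabla_\tau$ raises the degree by exactly $n-1$ over $\C(\tau)$. So (3) says that $\cW$ has infinite dimension modulo the $\nabla_\tau$-images of polynomials.

If $R\in\mathcal A\otimes\C(\tau)$ has a pole along a component of $g=0$, then $\nabla_\tau R$ has a pole of higher order, since that component is not invariant. Hence the images of the functions $A/g$, $A\in\cW$, span an infinite-dimensional subspace of the cokernel of $Y+\tau$ on $\mathcal A\otimes\C(\tau)$.

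\emph{Step 2.} Let $A=\sum\tau^jA_j\in\cW$. Modulo the image of $Y+\tau$, the function $A/g$ is equal to
$$\varphi=\sum(-Y)^j(A_j/g)\in\mathcal A,$$
which does not depend on $\tau$. We claim that $\varphi\in\mathcal A^\sigma$.

For small $h\ne0$, the leaf $H=h$ is a double cover of a disc in the $\ell$-plane with two branch points. The cycle $\delta(h)$ is a lift of a circle surrounding both. Integration by parts gives
$$\oint_{\delta(h)}e^{\tau\ell}\varphi\,d\ell=0\qquad\text{for all }\tau .$$
The function $A_j/g$ has at most a simple pole on $w=0$, so its even part is holomorphic. The same is then true of the even part of $\varphi$, which does not contribute to the integral. So all moments of the odd part of $\varphi$ vanish on the circle. The odd part therefore extends to a single-valued holomorphic function of $\ell$ in the disc. But it changes sign around a branch point. Hence it is zero.

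\emph{Step 3.} By Steps 1 and 2, $Y+\tau$ has an infinite-dimensional cokernel on $\mathcal A^\sigma\otimes\C(\tau)$. Suppose that $\mathcal A^\sigma$ has transcendence degree at most one. It is the intersection of the normal ring $\mathcal A$ with a subfield, so it is $\C$ or the ring of a smooth affine curve. On such a ring the cokernel of $Y+\tau$ is finite-dimensional, a contradiction.

So the field of $\sigma$-invariant rational functions has transcendence degree two. By Castelnuovo's theorem it is $\C(\phi_1,\phi_2)$. It is stable under $Y$, so $\omega$ is proportional to
$$(Y\phi_2)\,d\phi_1-(Y\phi_1)\,d\phi_2,$$
which is the pull-back of a rational one-form by $\phi=(\phi_1,\phi_2)$.
\end{proof}

\section{Components of the center set}\label{components}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first (C), and let $Z$ be a component of $\mathcal C_n$ through $(\omega_\lambda,c)$. Define $\cP$ and $\cK$ as in section \ref{higher}.

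\emph{The case $\cK=0$.} By Proposition \ref{darboux}, each $\omega$ in $Z$ has an inverse integrating factor $V\in P_{n+1}$. For $\omega_\lambda$ it is unique up to a constant, as there is no rational first integral. So for $\omega$ close to $\omega_\lambda$ we may take $V$ close to $f$, and then $V$ is square free of degree $n+1$. The closed form $\omega/V$ has simple poles on $\PP^2$. It is therefore $\sum\beta_j\,dg_j/g_j$, where the $g_j$ are the irreducible factors of $V$. The $f_i$ are irreducible and the residues $\lambda_i$ are distinct, so each $g_j$ is close to a single $f_i$. Thus (i) holds near $(\omega_\lambda,c)$. Being a constructible condition, it holds on a Zariski neighbourhood of this point in $Z$.

\emph{The case $\cK\ne0$.} By Proposition \ref{many}, condition (3) of Proposition \ref{criterion} holds on $Z$. Conditions (1) and (2) are Zariski open. We check them for $\omega_\lambda$, where $g=X(\log f)$.

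If $\deg g<n-1$, the top homogeneous part of $\omega_\lambda$ would be closed, and all $\lambda_i$ would be equal. The only invariant curves are the $D_i$. At a point of $D_i\cap D_j$, $i,j\ge1$, the value of $g$ is a non-zero multiple of $\lambda_i-\lambda_j$. This proves (1).

By (A), $f$ has finitely many critical points. They are defined over $k$, so $df(c)\ne0$ by Lemma \ref{fold}. Since $\cK\neq0$, the point $c$ is a fold. The form $df(c)$ is invariant under $\sigma_c$, which exchanges the separatrices. So $df(c)$ is non-isotropic, and so is $dg(c)$. This proves (2). Thus (ii) holds on a Zariski neighbourhood of $(\omega_\lambda,c)$ in $Z$.

\emph{From very general to generic exponents.} Let $\mathcal U$ be the largest Zariski open subset of $\mathcal C_n$ on which (i) or (ii) holds. There are finitely many components $Z$, so we have shown that $(\omega_\lambda,c)\in\mathcal U$ for every zero $c$, whenever $\lambda$ is proportional to a vector satisfying (C). The exponents $\lambda$ for which $\eta_\lambda$ has a degenerate zero, or a zero with $(\omega_\lambda,c)\notin\mathcal U$, form a constructible set. It contains no very general point, so it lies in a proper algebraic subset of $\C^r$. We take for $\Lambda$ the complement of this subset.

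If the $f_i$ generate $\C(x,y)$, there are no folds, and always $\cK=0$. The same argument, with (i) alone, gives the last assertion.
\end{proof}

\section{Conclusion and Perspectives}

Near the logarithmic systems considered here, a center has one of the two origins known from the quadratic case. The proof needs no list of components and no computation of focal values. The Darboux alternative comes from the vanishing of the kernel $\cK$. The reversible one comes from the twisted Melnikov functions, which convert a formal descent into an algebraic one.

The result is local, and it does not settle \.Zo\l\k{a}dek's conjecture. It says nothing about components of the center set which contain none of the families (\ref{log}). It does not cover centers located at a node of the invariant curve, as in the system of \cite{FG}, or the Hamiltonian systems, for which the shifts of the exponents are not available. Nor do we list the reversible components or bound the degree of the map $\phi$.

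Proposition \ref{criterion}, on the other hand, requires no integrable system nearby. It would be interesting to know whether a center for which its condition (3) fails must be transversely projective. Another natural problem is to find generators of the Bautin ideal at the reversible points of (\ref{log}), since this would open the way to their cyclicity.

\end{document}
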